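\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Np}{N^{1,p}}
\newcommand{\loc}{_{\rm loc}}
\newcommand{\vint}{\mathop{\rlap{$\,-$}\!\int}\nolimits}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Simplicity and nonsimplicity of the first eigenvalue\\
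of the $p$-Laplacian on normed and metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract.}
We ask whether the first Dirichlet eigenvalue of the $p$-Laplacian, $1<p<\infty$,
is simple in bounded domains of a complete metric space with a doubling measure
and a $p$-Poincar\'e inequality. The classical proofs need a strictly convex
energy density. Without it, the answer depends on the dimension.
If balls of radius $r$ have measure at least $cr^Q$, then the eigenvalue is simple
whenever $Q<2$ or $Q\le p/(p-1)$. For every other pair $(p,Q)$ we construct
a space with an infinite-dimensional family of first eigenfunctions.
We also prove that in $\R^n$, with an arbitrary and possibly crystalline norm,
the first eigenvalue is simple for all $p$, all $n$ and all bounded domains.}

\medskip
\noindent{\small \emph{Key words and phrases}: anisotropic $p$-Laplacian,
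crystalline norm, doubling measure, first eigenvalue, metric space,
Poincar\'e inequality, simplicity.}

\section{Introduction}

The first eigenvalue of the $p$-Laplacian in a bounded domain $\Om\subset\R^n$
is the least $\la$ for which
\[
 -\dvg(|\nabla u|^{p-2}\nabla u)=\la|u|^{p-2}u \quad\text{in }\Om
\]
has a nontrivial solution with zero boundary values. A basic fact about this
equation is that the first eigenvalue is \emph{simple}: any two first
eigenfunctions are proportional.

In a metric measure space $(X,d,\mu)$ one replaces $|\nabla u|$ by the minimal
$p$-weak upper gradient $g_u$ and sets
\begin{equation}\label{eq-Rayleigh}
 \la_1(\Om)=\inf_{0\ne u\in\Np_0(\Om)}
 \frac{\int_\Om g_u^p\,d\mu}{\int_\Om|u|^p\,d\mu}.
\end{equation}
The minimizers are the \emph{first eigenfunctions}. For complete spaces with a
doubling measure and a $p$-Poincar\'e inequality, Latvala--Marola--Pere~\cite{LMP}
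developed their basic theory, including Harnack's inequality, continuity and
constancy of sign. To the best of our knowledge, it has remained open whether
$\la_1(\Om)$ is simple in this generality, and even in $\R^n$ with a general norm.

We answer both questions. Throughout, $1<p<\infty$ and $p'=p/(p-1)$.

\begin{thm}\label{thm-simple}
Let $X$ be complete and let $\mu$ be a doubling measure supporting a
$p$-Poincar\'e inequality. Let $\Om\subset X$ be a bounded domain with
$C_p(X\setminus\Om)>0$, and assume that for some $c>0$,
\begin{equation}\label{eq-mass}
 \mu(B(x,r))\ge cr^Q\quad\text{for all } x\in\Om \text{ and } 0<r\le1.
\end{equation}
If $Q<2$ or $Q\le p'$, then $\la_1(\Om)$ is simple.
\end{thm}

\begin{remark}
Theorem~\ref{thm-simple} applies to $\R^n$ with the Lebesgue measure and any metric
biLipschitz equivalent to the Euclidean one, provided that $p\le n/(n-1)$.
In particular, the unweighted plane constructed by
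Bj\"orn--Bj\"orn--Eriksson-Bique--Zhou~\cite{BBEZ}, in which Green functions are
not unique for $1<p<2$, has simple first eigenvalues for these $p$.
\end{remark}

The range of exponents in Theorem~\ref{thm-simple} cannot be enlarged.
The following result is proved in Example~\ref{ex-main}.

\begin{thm}\label{thm-nonsimple}
Let $Q\ge2$ and $Q>p'$. Then there are a compact metric space $X$, a doubling
measure $\mu$ supporting a $1$-Poincar\'e inequality, and a domain $\Om\subset X$
with $\mu(X\setminus\Om)>0$, such that \eqref{eq-mass} holds and the first
eigenfunctions in $\Om$ span an infinite-dimensional space.

If $Q$ is an integer, then $\mu$ can be chosen Ahlfors $Q$-regular.
\end{thm}

In normed spaces the restriction on the dimension disappears.

\begin{thm}\label{thm-normed}
Let $H$ be any norm on $\R^n$ and let $\Om\subset\R^n$ be a bounded domain.
Then the minimizer of
\[
 \frac{\int_\Om H(\nabla u)^p\,dx}{\int_\Om|u|^p\,dx},
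 \qquad 0\ne u\in W_0^{1,p}(\Om),
\]
is unique up to a constant factor.
\end{thm}

For the Euclidean norm, simplicity is due to Anane~\cite{Anane} for smooth domains
and to Lindqvist~\cite{Lindqvist} for arbitrary ones. Shorter proofs use Picone's
identity (Allegretto--Huang~\cite{AH}) or convexity of the energy in $u^p$
(Belloni--Kawohl~\cite{BK}). Anisotropic energies were treated by
Belloni--Ferone--Kawohl~\cite{BFK} and Brasco--Franzina~\cite{BF}.
The closest earlier work that we know of is by Mosconi~\cite{Mosconi}, who proved
a Picone inequality for nondifferentiable anisotropies and obtained simplicity
for strictly convex ones; see also Mosconi--Riey--Squassina~\cite{MRS}.
For the much less understood higher spectrum, see Bobkov~\cite{Bobkov}.

These arguments show that, for two positive first eigenfunctions $u$ and $v$,
the energy density is affine between $\nabla\log u$ and $\nabla\log v$.
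Strict convexity then forces the two gradients to agree. The same reasoning
applies to infinitesimally Hilbertian spaces, see Remark~\ref{rmk-strict}.
It is inconclusive when the unit sphere of $H$ contains a segment, as it does for
the $\ell^1$ and $\ell^\infty$ norms.

Our starting point is the idea behind the nonunique Green functions in
\cite[Example~6.1]{BBEZ}. If lengths are measured by an $\ell^1$ norm adapted to a
family of rays, then $g_u$ is the larger of the radial and the transversal
derivative. As long as the radial derivative dominates, a one-dimensional solution
can be given a different amplitude on each ray.

For eigenfunctions this meets an obstacle which Green functions do not have.
An eigenfunction attains a maximum on every ray, and its radial derivative vanishes
there, to order $1/(p-1)$. The amplitude must therefore vary along a set of its own
critical points, as in Whitney's counterexample to Sard's theorem~\cite{Whitney},
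and this set should have dimension at least $p'$. In Example~\ref{ex-main} we
provide such a set by letting the $\ell^1$ metric degenerate in the manner of Grushin.

Conversely, Lemma~\ref{lem-Picone} shows that any failure of simplicity has the
structure found in \cite{BBEZ}: the ratio $v/u$ is constant along a flux field
for $u$. Theorem~\ref{thm-simple} is then a result of Sard type. For
Theorem~\ref{thm-normed} we show that the derivatives of $\log(v/u)$ are also
constant along the flux.

Theorems~\ref{thm-simple} and~\ref{thm-nonsimple} immediately give the following dichotomy.

\begin{cor}
Let $n\ge2$ be an integer. The first eigenvalue is simple for all bounded domains
$\Om$ with $C_p(X\setminus\Om)>0$, in all complete Ahlfors $n$-regular spaces $X$
supporting a $p$-Poincar\'e inequality, if and only if $p\le n/(n-1)$.
\end{cor}

Section~\ref{sect-prelim} collects the facts about Newtonian spaces that we use.
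Flux fields are introduced in Section~\ref{sect-flux}.
Theorems~\ref{thm-simple} and~\ref{thm-normed} are proved in
Sections~\ref{sect-metric} and~\ref{sect-normed}, respectively, and
Section~\ref{sect-example} contains the example.

\section{Newtonian spaces and differentials}\label{sect-prelim}

\emph{In Sections~\ref{sect-prelim}--\ref{sect-normed}, $X$ is a complete metric
space with a doubling measure $\mu$ supporting a $p$-Poincar\'e inequality, and
$\Om\subset X$ is a bounded domain with $C_p(X\setminus\Om)>0$.}

\medskip

Our terminology is that of the monographs \cite{BB} and~\cite{HKST}.
A Borel function $g\ge0$ is an \emph{upper gradient} of $f$ if
$|f(x)-f(y)|\le\int_\gamma g\,ds$ for every nonconstant rectifiable curve $\gamma$
with endpoints $x$ and $y$. The space $\Np(X)$ consists of the $L^p$ functions with
an upper gradient in $L^p$, and $C_p$ is the associated Sobolev capacity.
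The functions in $\Np(X)$ vanishing outside $\Om$ form $\Np_0(\Om)$.
The measure is \emph{doubling} if $\mu(2B)\lesssim\mu(B)$ for all balls $B$, and it
supports a \emph{$p$-Poincar\'e inequality} if, for some $\Lambda\ge1$,
\[
 \vint_B|f-f_B|\,d\mu\lesssim r\Bigl(\vint_{\Lambda B}g^p\,d\mu\Bigr)^{1/p}
\]
for all balls $B$ of radius $r$, all integrable $f$ and all upper gradients $g$ of $f$.
Here $f_B=\vint_Bf\,d\mu$ is the mean value. We write $a\lesssim b$ if $a\le Cb$
with $C$ depending only on the fixed data, and $a\simeq b$ if $a\lesssim b\lesssim a$.

We use the following facts from \cite{BB} and~\cite{HKST}.
Domains are pathconnected, and a continuous function with $g_f=0$ a.e.\ in a domain
is constant there. Compactly supported Lipschitz functions are dense in $\Np_0(\Om)$.
If $f\in\Np(\Om)$ and $0\le f\le u$ for some $u\in\Np_0(\Om)$, then $f\in\Np_0(\Om)$.
Moreover, $\la_1(\Om)>0$. By Keith--Zhong~\cite{KZ} and the Sobolev--Poincar\'e
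inequality, there are $1\le q<p$ and $\Lambda\ge1$ such that
\begin{equation}\label{eq-pq}
 \Bigl(\vint_B|f-f_B|^p\,d\mu\Bigr)^{1/p}
 \lesssim r\Bigl(\vint_{\Lambda B}g_f^q\,d\mu\Bigr)^{1/q}
 \quad\text{for } f\in\Np(X).
\end{equation}

We also need the differentiable structure of Cheeger~\cite{Che}, see also
\cite[Chapter~13]{HKST}. Up to a null set, $X$ is covered by countably many
measurable sets $U_i$ with Lipschitz charts $\varphi_i:X\to\R^{n_i}$, where $n_i$ is bounded.
They define a measurable cotangent bundle whose fibres over $U_i$ are
$n_i$-dimensional normed spaces. Every $f\in\Np\loc$ has a differential $df$, which
is linear in $f$, obeys the product and chain rules, and satisfies
\[
 |df|=g_f\quad\text{a.e.}
\]
We keep the natural fibre norms, which need not be smooth or strictly convex.
The dual of the space of $L^p$ sections is the space of $L^{p'}$ sections of the dual
bundle, which we call \emph{vector fields}. For locally Lipschitz $f$, the function
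$g_f$ equals the pointwise upper Lipschitz constant $\Lip f$ a.e.\
\cite[Theorem~6.1]{Che}. Finally, De Philippis--Marchese--Rindler~\cite{DMR} proved that
\begin{equation}\label{eq-DMR}
 (\varphi_i)_*(\mu|_{U_i})\text{ is absolutely continuous with respect to the
 Lebesgue measure on }\R^{n_i}.
\end{equation}

\section{First eigenfunctions and their fluxes}\label{sect-flux}

First eigenfunctions exist and are bounded. They have continuous representatives in
$\Om$, which are either positive everywhere or negative everywhere, see \cite{LMP}.

\medskip

\emph{From here to the end of Section~\ref{sect-normed}, $u$ and $v$ are positive
continuous first eigenfunctions in $\Om$, and
\[
 \la=\la_1(\Om),\qquad \rho=v/u,\qquad h=\log\rho.
\]}

Simplicity amounts to $h$ being constant. The following substitute for the
Euler--Lagrange equation comes from convex duality, which has been used in metric
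spaces by Gigli~\cite{Gigli} and G\'orny--Maz\'on~\cite{GM}.

\begin{lem}\label{lem-flux}
There is a vector field $Z$ on $\Om$ such that $|Z|=g_u^{p-1}$ and $Z(du)=g_u^p$ a.e., and
\begin{equation}\label{eq-EL}
 \int_\Om Z(d\phi)\,d\mu=\la\int_\Om u^{p-1}\phi\,d\mu
 \quad\text{for all }\phi\in\Np_0(\Om).
\end{equation}
\end{lem}

\begin{proof}
H\"older's inequality and \eqref{eq-Rayleigh} give
\[
 \Bigl|\la\int_\Om u^{p-1}\phi\,d\mu\Bigr|
 \le\la\|u\|_p^{p-1}\|\phi\|_p\le\|g_u\|_p^{p-1}\|g_\phi\|_p.
\]
By the Hahn--Banach theorem, \eqref{eq-EL} holds for some $Z$ with
$\|Z\|_{p'}\le\|g_u\|_p^{p-1}$. Taking $\phi=u$, we get
\[
 \|g_u\|_p^p=\int_\Om Z(du)\,d\mu\le\int_\Om|Z|g_u\,d\mu
 \le\|Z\|_{p'}\|g_u\|_p\le\|g_u\|_p^p.
\]
Equality holds throughout, which yields both pointwise identities.
\end{proof}

We fix such a \emph{flux} $Z$. The next lemma records the equality case in Picone's
inequality, cf.\ \cite{AH} and~\cite{Mosconi}.

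\begin{lem}\label{lem-Picone}
Almost everywhere in $\Om$ we have $g_v=\rho g_u$ and $Z(dv)=\rho g_u^p$.
Consequently,
\begin{equation}\label{eq-first-integral}
 Z(dh)=0\quad\text{and}\quad g_h\le 2g_u/u\quad\text{a.e.\ in }\Om.
\end{equation}
\end{lem}

\begin{proof}
For $\eps\ge0$, let $\rho_\eps=v/(u+\eps)$ and
\[
 P_\eps=g_v^p-p\rho_\eps^{p-1}Z(dv)+(p-1)\rho_\eps^pg_u^p.
\]
Since $Z(dv)\le g_u^{p-1}g_v$, Young's inequality shows that $P_\eps\ge0$.
For $\eps>0$, we test \eqref{eq-EL} with $v^p/(u+\eps)^{p-1}\in\Np_0(\Om)$ and obtain
\[
 \int_\Om P_\eps\,d\mu
 =\la\int_\Om v^p\Bigl(1-\frac{u^{p-1}}{(u+\eps)^{p-1}}\Bigr)d\mu\to0
 \quad\text{as }\eps\to0.
\]
By Fatou's lemma, $P_0=0$ a.e. This forces $g_v=\rho g_u$ and $Z(dv)=g_u^{p-1}g_v$.
Now \eqref{eq-first-integral} follows from $dh=dv/v-du/u$.
\end{proof}

\begin{remark}\label{rmk-strict}
Where $g_u>0$, the covectors $du$ and $dv/\rho$ have the same norm, and both maximize
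$Z$ among covectors of that norm. Where $g_u=0$, both vanish. Hence, if almost all
the fibre norms are strictly convex, then $dh=0$ a.e.\ and $h$ is constant.
This is the classical proof. It applies in particular when the fibres have dimension
at most one.
\end{remark}

For the Euclidean $p$-Laplacian, the following lemma is covered by Lou~\cite{Lou}.
Our proof uses no second derivatives.

\begin{lem}\label{lem-crit}
We have $g_u>0$ a.e.\ in $\Om$.
\end{lem}

\begin{proof}
If not, then $\{g_u=0\}$ has a density point $z\in\Om$.
Let $B=B(z,r)$, with $r$ small, and $e(r)=\vint_Bg_u^p\,d\mu$.
Let $\eta$ be a Lipschitz cutoff function which equals $1$ on $B$, is supported in
$2B$ and satisfies $g_\eta\lesssim1/r$. Testing \eqref{eq-EL} with
$\eta^p(u-u_{2B})$ and using Young's inequality gives
\[
 e(r)\lesssim\frac1{r^p}\vint_{2B}|u-u_{2B}|^p\,d\mu+\vint_{2B}|u-u_{2B}|\,d\mu.
\]
The proportion of $2\Lambda B$ on which $g_u>0$ tends to $0$ as $r\to0$.
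Since $q<p$, it follows from \eqref{eq-pq} and H\"older's inequality that
\[
 \vint_{2B}|u-u_{2B}|^p\,d\mu\le o(1)\,r^pe(2\Lambda r).
\]
Thus
\[
 e(r)\le o(1)\bigl(e(2\Lambda r)+re(2\Lambda r)^{1/p}\bigr)
 \le o(1)\bigl(e(2\Lambda r)+r^{p'}\bigr).
\]
The function $f(r)=e(r)/r^{p'}$ therefore satisfies $f(r)\le o(1)(f(2\Lambda r)+1)$.
By iteration, $f((2\Lambda)^{-j})\to0$ as $j\to\infty$.

On the other hand, testing \eqref{eq-EL} with a cutoff function which equals $1$ on
$\frac12B$ and is supported in $B$ shows that
\[
 \la\inf_Bu^{p-1}\lesssim\frac1r\vint_Bg_u^{p-1}\,d\mu\le f(r)^{1/p'}.
\]
As $u$ is continuous and $u(z)>0$, this is a contradiction.
\end{proof}

\section{Simplicity in metric spaces}\label{sect-metric}

Because of \eqref{eq-first-integral}, adding a Lipschitz function of $h$ to $u$ does
not change its derivative along $Z$. If $h$ is nonconstant, this lets us create many
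disjoint peaks, whose heights have a sum bounded away from zero. The first lemma
shows that each peak occupies a volume at least proportional to its height.
It is a version of Stampacchia's level set argument.

\begin{lem}\label{lem-height}
Assume that \eqref{eq-mass} holds with $Q\le p'$. Let $0\le w\in\Np_0(\Om)$ satisfy
\begin{equation}\label{eq-Stamp}
 \int_{\{w>s\}}g_w^p\,d\mu\le A\int_\Om(w-s)_+\,d\mu\quad\text{for all }s\ge0.
\end{equation}
Then $\esssup w\le C\mu(\{w>0\})$, where $C$ depends on $A$ and the fixed data,
but not on $w$.
\end{lem}

\begin{proof}
We first show that if $f\in\Np_0(\Om)$ and $m=\mu(\{f\ne0\})>0$, then
\begin{equation}\label{eq-FK}
 \|f\|_p\lesssim m^{1/p'}\|g_f\|_p.
\end{equation}
Let $r=(2m/c)^{1/p'}$, with $c$ as in \eqref{eq-mass}. If $r>1$, then \eqref{eq-FK}
follows from $\la>0$. Otherwise, cover $\Om$ by balls $B_i$ of radius $r$, centred in
$\Om$, such that the balls $\Lambda B_i$ have bounded overlap.
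Since $\mu(B_i)\ge cr^{p'}=2m$, the function $f$ vanishes on at least half of $B_i$.
Hence \eqref{eq-pq} gives
$\int_{B_i}|f|^p\,d\mu\lesssim r^p\int_{\Lambda B_i}g_f^p\,d\mu$, and \eqref{eq-FK}
follows by summation.

Now let $a(s)=\int_\Om(w-s)_+\,d\mu$ and $m(s)=\mu(\{w>s\})$.
By H\"older's inequality, \eqref{eq-FK} and \eqref{eq-Stamp},
\[
 a(s)\le m(s)^{1/p'}\|(w-s)_+\|_p\lesssim m(s)^{2/p'}a(s)^{1/p},
\]
that is, $a\lesssim m^2$. Since $a'=-m$ a.e., the function $\sqrt a$ decreases at a
rate bounded away from zero as long as it is positive. Therefore
$\esssup w\lesssim\sqrt{a(0)}\lesssim m(0)$.
\end{proof}

We have no regularity for the maximum of $u$ on $\{h=t\}$ as a function of $t$.
The next lemma makes it unnecessary.

\begin{deff}
Let $M:J\to\R$ be a function on an open interval and let $L>0$.
A nondegenerate interval $I=[a,b]\subset J$ is \emph{$L$-peaked} if
\[
 \sup_{t\in I}\bigl(M(t)+L\dist(t,\partial I)\bigr)\ge\max\{M(a),M(b)\}+2|I|.
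\]
\end{deff}

\begin{lem}\label{lem-peaks}
For every function $M:J\to\R$ there are $L,c_0>0$ with the following property.
For each $\de>0$, there is a finite family of pairwise disjoint $L$-peaked intervals,
each of length at most $\de$, with total length at least $c_0$.
\end{lem}

\begin{proof}
Let $G_L$ be the set of points belonging to arbitrarily short $L$-peaked intervals.
By Vitali's covering theorem, it suffices to find an integer $L$ for which $G_L$ has
positive outer measure. By the Denjoy--Young--Saks theorem
\cite[Chapter~IX, \S4]{Saks}, an arbitrary real-valued function can have an infinite
one-sided derivative only on a null set. It is therefore enough to show that $M$ has
such a derivative at each point $t_0\in J\setminus\bigcup_{L=1}^\infty G_L$.

We may assume that $t_0=0$ and $M(0)=0$. For small $t>0$, the interval $[-t,t]$ is
not $4$-peaked, and so $\max\{M(-t),M(t)\}>0$. After a reflection, we may thus assume
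that there are $t_j\searrow0$ with $M(t_j)\ge0$.

Fix an integer $L>6$ and choose $\tau>0$ so that $[0,s]$ is contained in $J$ and is not
$L$-peaked for $0<s\le\tau$. Suppose that $M(t)\ge0$ and $\frac32t\le s\le\min\{3t,\tau\}$.
Then $\dist(t,\{0,s\})\ge\frac13s$, and hence
\[
 \max\{0,M(s)\}>M(t)+\tfrac13Ls-2s\ge(\tfrac13L-2)s>0.
\]
In particular $M(s)>0$, so the argument can be repeated with $s$ in place of $t$.
Starting from $t_j$, we find that $M(s)>(\frac13L-2)s$ for all $s\in[\frac32t_j,\tau]$.
Letting $j\to\infty$, and then $L\to\infty$, shows that $M(s)/s\to\infty$ as $s\searrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-simple}]
Assume first that $Q<2$. By \eqref{eq-mass}, $\Om$ has finite $Q$-dimensional Hausdorff
measure. If $\mu(U_i\cap\Om)>0$, then \eqref{eq-DMR} shows that the Lipschitz image
$\varphi_i(U_i\cap\Om)$ has positive outer Lebesgue measure in $\R^{n_i}$.
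Thus $n_i\le Q<2$, and $h$ is constant by Remark~\ref{rmk-strict}.

Assume now that $Q\le p'$, and suppose that $h$ is not constant.
Choose a curve in $\Om$ whose endpoints have different values of $h$. Let $J$ be the
open interval between these values, and let $m>0$ be the minimum of $u$ on the curve.
Define
\[
 M(t)=\sup\{u(x):x\in\Om\text{ and }h(x)=t\},\quad t\in J.
\]
Then $m\le M\le\sup_\Om u$. Let $L$ and $c_0$ be given by Lemma~\ref{lem-peaks},
and let $0<\de\le m/L$.

Consider an $L$-peaked interval $I=[a,b]$ with $|I|\le\de$. Put
\[
 \psi(t)=L\dist(t,\partial I)\quad\text{and}\quad
 \kappa=\sup_I(M+\psi)-|I|\ge\max\{M(a),M(b)\}+|I|,
\]
and define in $\Om$ the function
\[
 w_I=\begin{cases}(u+\psi(h)-\kappa)_+&\text{where }h\in I,\\
 0&\text{elsewhere.}\end{cases}
\]
At points where $h\in\{a,b\}$ we have $u+\psi(h)-\kappa\le-|I|$, so $w_I$ vanishes near
such points. Hence $w_I$ is continuous and belongs to $\Np\loc(\Om)$.
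By the choice of $\kappa$,
\[
 \sup_\Om w_I=|I|.
\]
Since $\kappa\ge m$ and $\psi\le\frac12m$ on $I$, we have $w_I\le(u-\frac12m)_+$.
In particular, $u>\frac12m$ where $w_I>0$, and \eqref{eq-first-integral} yields
\begin{equation}\label{eq-wI}
 g_{w_I}\le\Bigl(1+\frac{4L}m\Bigr)g_u\quad\text{and}\quad Z(dw_I)=g_u^p
 \quad\text{a.e.\ in }\{w_I>0\}.
\end{equation}
As $0\le w_I\le u$, it follows that $w_I\in\Np_0(\Om)$.
Testing \eqref{eq-EL} with $(w_I-s)_+$ gives
\begin{equation}\label{eq-test}
 \int_{\{w_I>s\}}g_u^p\,d\mu=\la\int_\Om u^{p-1}(w_I-s)_+\,d\mu,\quad s\ge0.
\end{equation}
By \eqref{eq-wI} and \eqref{eq-test}, condition \eqref{eq-Stamp} holds with $A$
independent of $I$ and $\de$. Lemma~\ref{lem-height}, and \eqref{eq-test} with $s=0$,
now show that
\[
 |I|\lesssim\mu(\{w_I>0\})\quad\text{and}\quad
 \int_{\{w_I>0\}}g_u^p\,d\mu\lesssim\de\,\mu(\{w_I>0\}),
\]
with constants independent of $I$ and $\de$.

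Apply this to the intervals provided by Lemma~\ref{lem-peaks}. The sets
$\{w_I>0\}\subset h^{-1}(I)$ are pairwise disjoint, so their union $E_\de$ satisfies
\[
 \mu(E_\de)\gtrsim c_0\quad\text{and}\quad
 \int_{E_\de}g_u^p\,d\mu\lesssim\de\mu(\Om).
\]
Consequently, for every $\eps>0$,
\[
 c_0\lesssim\mu(\{x\in\Om:g_u(x)<\eps\})+\eps^{-p}\de\mu(\Om).
\]
Letting $\de\to0$, and then $\eps\to0$, contradicts Lemma~\ref{lem-crit}.
\end{proof}

\section{Simplicity in normed spaces}\label{sect-normed}

\emph{In this section, $X=\R^n$ carries the Lebesgue measure and the norm $H^*$ dual to $H$.}

\medskip

Here $\Np_0(\Om)=W_0^{1,p}(\Om)$, $g_f=H(\nabla f)$ and $Z(df)=Z\cdot\nabla f$. Let
\[
 F(\xi)=\frac{H(\xi)^p}{p}\quad\text{and}\quad
 \Gamma(Y,\xi)=F(\xi)+\frac{H^*(Y)^{p'}}{p'}-Y\cdot\xi.
\]
Then $\Gamma\ge0$ by Young's inequality, and $\Gamma(s^{p-1}Y,s\xi)=s^p\Gamma(Y,\xi)$
for $s>0$. We fix a unit vector $e$ and write $f_t(x)=f(x+te)$.

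Our aim is to show that $\partial_eh$, like $h$, is constant along $Z$, in a
renormalized sense similar to that of DiPerna--Lions~\cite{DL}. No derivatives of $Z$
are available, and the following estimate takes their place.

\begin{lem}\label{lem-gap}
Let $f\in W^{1,p}\loc(\Om)$ and $Y\in L^{p'}\loc(\Om;\R^n)$. Assume that
$\dvg Y\in L^{p'}\loc(\Om)$ and $\Gamma(Y,\nabla f)=0$ a.e. Then
\[
 \frac1t\Gamma(Y,\nabla f_t)\to0\quad\text{in }L^1\loc(\Om),\text{ as }t\searrow0.
\]
\end{lem}

\begin{proof}
Subtracting $\Gamma(Y,\nabla f)=0$ gives
\[
 \Gamma(Y,\nabla f_{\pm t})=F(\nabla f_{\pm t})-F(\nabla f)-Y\cdot\nabla(f_{\pm t}-f).
\]
Hence, for $0\le\eta\in C_0^\infty(\Om)$ and small $t$,
\begin{align*}
 &\int\eta\bigl(\Gamma(Y,\nabla f_t)+\Gamma(Y,\nabla f_{-t})\bigr)\,dx\\
 &\qquad=\int(\eta_t+\eta_{-t}-2\eta)F(\nabla f)\,dx
 +\int(f_t+f_{-t}-2f)\dvg(\eta Y)\,dx.
\end{align*}
The first integral on the right is $O(t^2)$. The second is $o(t)$, because
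$(f_t+f_{-t}-2f)/t\to0$ in $L^p\loc(\Om)$. As $\Gamma\ge0$, the lemma follows.
\end{proof}

\begin{lem}\label{lem-transport}
Let $\be\in C^1_0(\R)$ and $b=\be(\partial_eh)$. Then
\begin{equation}\label{eq-renorm}
 \int_\Om bZ\cdot\nabla\phi\,dx=\la\int_\Om bu^{p-1}\phi\,dx
 \quad\text{for all }\phi\in W_0^{1,p}(\Om).
\end{equation}
\end{lem}

\begin{proof}
The functions $u$, $v$ and $\rho$ are locally bounded and locally bounded away from zero.
By Lemmas~\ref{lem-flux} and~\ref{lem-Picone},
\[
 \Gamma(Z,\nabla u)=0\quad\text{and}\quad\Gamma(\rho^{p-1}Z,\nabla v)=0\quad\text{a.e.}
\]
Moreover, $\dvg Z=-\la u^{p-1}$. Since $Z\cdot\nabla\rho=0$, testing \eqref{eq-EL} with
$\rho^{p-1}\eta$, $\eta\in C_0^\infty(\Om)$, shows that $\dvg(\rho^{p-1}Z)=-\la v^{p-1}$.
Thus Lemma~\ref{lem-gap} applies to both pairs. With $\xi^t=\nabla v_t/\rho$, it gives
\begin{equation}\label{eq-gaps}
 \Gamma(Z,\nabla u_t)=o(t)\quad\text{and}\quad
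 \Gamma(Z,\xi^t)=\rho^{-p}\Gamma(\rho^{p-1}Z,\nabla v_t)=o(t)
 \quad\text{in }L^1\loc(\Om).
\end{equation}

Let $q^t=(h_t-h)/t$ and $\sigma=\rho/\rho_t=\exp(-tq^t)$. Then
\[
 u_t\nabla h_t=\frac{\nabla v_t}{\rho_t}-\nabla u_t=\sigma\xi^t-\nabla u_t,
\]
and $F(\sigma\xi^t)=F(\nabla u_t)$ a.e., by Lemma~\ref{lem-Picone}.
Using also $Z\cdot\nabla h=0$, we obtain
\begin{equation}\label{eq-commutator}
 t\,u_t\,Z\cdot\nabla q^t=Z\cdot(\sigma\xi^t-\nabla u_t)
 =\Gamma(Z,\nabla u_t)-\Gamma(Z,\sigma\xi^t).
\end{equation}
On the set where $\be'(q^t)\ne0$, we have $\sigma=1+O(t)$ uniformly, and so
\begin{align*}
 \Gamma(Z,\sigma\xi^t)-\Gamma(Z,\xi^t)
 &=(\sigma^p-1)F(\xi^t)-(\sigma-1)Z\cdot\xi^t\\
 &=O(t)\bigl(pF(\xi^t)-Z\cdot\xi^t\bigr)+O(t^2)F(\xi^t).
\end{align*}
Now $\xi^t\to\nabla v/\rho$ in $L^p\loc(\Om)$, and
$pF(\nabla v/\rho)=g_u^p=Z\cdot\nabla v/\rho$ a.e.
Hence the last expression is $o(t)$ in $L^1\loc(\Om)$.
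Together with \eqref{eq-gaps} and \eqref{eq-commutator}, this shows that
\[
 Z\cdot\nabla(\be(q^t))=\be'(q^t)Z\cdot\nabla q^t\to0\quad\text{in }L^1\loc(\Om).
\]

Finally, test \eqref{eq-EL} with $\be(q^t)\phi$, where $\phi\in C_0^\infty(\Om)$.
Since $q^t\to\partial_eh$ in $L^p\loc(\Om)$ and $\be$ is bounded and continuous,
letting $t\to0$ gives \eqref{eq-renorm} for such $\phi$.
The general case follows by density, as $bZ\in L^{p'}(\Om;\R^n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-normed}]
Let $0\le\be\in C_0^1(\R\setminus\{0\})$ and $b=\be(\partial_eh)$.
Where $b>0$, the function $|\partial_eh|$ is bounded away from zero.
By \eqref{eq-first-integral}, there is therefore $\gamma>0$ such that
$g_u\ge\gamma u$ a.e.\ in $\{b>0\}$. Taking $\phi=u^j$, $j\ge1$, in \eqref{eq-renorm} yields
\[
 j\gamma^p\int_\Om bu^{j+p-1}\,dx\le j\int_\Om bu^{j-1}g_u^p\,dx
 =\la\int_\Om bu^{j+p-1}\,dx.
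\]
For $j>\la/\gamma^p$, this implies that $b=0$ a.e. Since $\be$ and $e$ were arbitrary,
$\nabla h=0$ a.e., and so $v/u$ is constant.
\end{proof}

\section{Nonsimplicity of the first eigenvalue}\label{sect-example}

We now combine the $\ell^1$ construction of \cite[Example~6.1]{BBEZ} with a metric of
Grushin type. The rays start from a circle of Hausdorff dimension $p'$, and the
eigenfunctions attain their maximum on each ray at this circle.

\begin{example}\label{ex-main}
(\emph{Proof of Theorem~\ref{thm-nonsimple}})
Condition \eqref{eq-mass} becomes weaker as $Q$ increases. If $\lfloor Q\rfloor>p'$,
we may therefore replace $Q$ by $\lfloor Q\rfloor$. Thus either $Q$ is an integer or
$p'\ge\lfloor Q\rfloor\ge2$. Let
\[
 \al=\frac1{p-1},\quad k=\lfloor Q\rfloor-1\ge1,\quad
 \be=Q-\lfloor Q\rfloor-\al\quad\text{and}\quad N=k+\be=Q-p'.
\]
In both cases, $-k<\be\le0$ and $\al+\be\ge0$. In particular, $N>0$.

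With $\Sp=\R/\mathbf{Z}$ and $|\cdot|$ the Euclidean norm, let
\[
 X=\{x\in\R^k:|x|\le2\}\times\Sp\quad\text{and}\quad
 \Om=\{(x,y)\in X:|x|<1\}.
\]
The distance $d$ between two points is the infimum of
\[
 \int\bigl(|\dot x|+|x|^{-\al}|\dot y|\bigr)\,dt
\]
over all Lipschitz curves in $X$ joining them, where $\infty\cdot0=0$.
It dominates a multiple of the usual distance. Put
\[
 \varphi(r)=(1-r^{p'})_+,\qquad
 \omega(r)=\exp\Bigl(-N\int_0^r\frac{1-\varphi(s)^{p-1}}s\,ds\Bigr),
\]
and $d\mu=|x|^\be\omega(|x|)\,dx\,dy$. Note that $\omega\simeq1$ on $[0,2]$.

We first verify the assumptions on $X$. For $z=(x,y)\in X$ and
$0<r\le r_0$, with $r_0$ any fixed number, consider the box $R(z,r)=D\times I$, where
\[
 D=\{\xi\in\R^k:|\xi|\le2,\ |\xi-x|<r\}\quad\text{and}\quad
 I=\{s\in\Sp:\dist(s,y)<r(|x|+r)^\al\}.
\]
The convex set $D$ contains a Euclidean ball $A$, with radius comparable to $r$,
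on which $|\xi|\simeq|x|+r$. Along a curve of length less than $r$ starting at $z$,
the first coordinate has norm less than $|x|+r$. Conversely, every point in $R(z,r)$
can be reached from $z$ by moving to $A$, then along $\Sp$, and then within $D$,
at a total cost $\lesssim r$. Hence
\begin{equation}\label{eq-box}
 B(z,r)\subset R(z,r)\subset B(z,Cr).
\end{equation}
It follows that $d$ induces the usual topology, so $X$ is compact and $\Om$ is a domain.
We fix $r_0=2\diam X+1$. Since $\int_D|\xi|^\be\,d\xi\simeq r^k(|x|+r)^\be$, we get
\[
 \mu(B(z,r))\simeq r^{k+1}(|x|+r)^{\al+\be}\gtrsim r^Q.
\]
Thus $\mu$ is doubling and satisfies \eqref{eq-mass}. If $Q$ is an integer, then
$\al+\be=0$ and $\mu$ is Ahlfors $Q$-regular.

Let $f$ be Lipschitz with respect to $d$. Then $f$ is Lipschitz in $x$, and locally
Lipschitz in the usual sense where $x\ne0$. By Rademacher's theorem and the duality
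between $\ell^1$ and $\ell^\infty$,
\begin{equation}\label{eq-Lip}
 \Lip f=\max\{|\nabla_xf|,|x|^\al|\partial_yf|\}\quad\text{a.e.}
\end{equation}
Let $\bar f(s)$ be the Lebesgue mean of $f(\,\cdot\,,s)$ over $A$.
By \cite[Lemma~7.16]{GT},
\[
 |f(\xi,s)-\bar f(s)|\lesssim\int_D|\xi-\zeta|^{1-k}|\nabla_xf(\zeta,s)|\,d\zeta,
 \quad\xi\in D.
\]
As $-k<\be\le0$, the weight $|\xi|^\be$ belongs to the Muckenhoupt class $A_1$, and so
$\int_D|\xi-\zeta|^{1-k}|\xi|^\be\,d\xi\lesssim r|\zeta|^\be$ for $\zeta\in D$. Therefore
\[
 \int_{R(z,r)}|f-\bar f|\,d\mu\lesssim r\int_{R(z,r)}|\nabla_xf|\,d\mu.
\]
Moreover, if $\bar f_I$ is the mean of $\bar f$ over $I$, then
\[
 \int_{R(z,r)}|\bar f-\bar f_I|\,d\mu
 \lesssim|I|\int_{A\times I}|\partial_yf|\,d\mu
 \lesssim r\int_{A\times I}|\xi|^\al|\partial_yf|\,d\mu.
\]
By \eqref{eq-box} and \eqref{eq-Lip}, these two estimates give the $1$-Poincar\'e
inequality for Lipschitz functions, with $\Lip f$ on the right-hand side.
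In a complete doubling space, this is equivalent to the $1$-Poincar\'e inequality
for upper gradients, by Keith~\cite[Theorem~2]{Keith}. In particular, the results in
Section~\ref{sect-prelim} apply, and $g_f$ is given by \eqref{eq-Lip}.

Next, we determine $\la_1(\Om)$. In polar coordinates for $x$, the measure along each
ray is $W(r)\,dr$, where $W(r)=r^{N-1}\omega(r)$. For $0<r<1$ we have
\[
 \varphi'=-p'r^\al,\qquad|\varphi'|^{p-1}=(p')^{p-1}r
 \qquad\text{and}\qquad(rW)'=NW\varphi^{p-1}.
\]
Hence, with $\la=N(p')^{p-1}$,
\begin{equation}\label{eq-ODE}
 -(W|\varphi'|^{p-2}\varphi')'=\la W\varphi^{p-1}
 \quad\text{and}\quad\lim_{r\to0}W|\varphi'|^{p-1}=0.
\end{equation}
If $\zeta$ is Lipschitz on $[0,1]$ and vanishes near $1$, then Young's inequality gives
$|\zeta'|^p\ge|\varphi'|^{p-2}\varphi'\,(|\zeta|^p/\varphi^{p-1})'$.
Integrating by parts and using \eqref{eq-ODE}, we obtain
\[
 \int_0^1|\zeta'|^pW\,dr\ge\la\int_0^1|\zeta|^pW\,dr.
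\]
Let $f$ be Lipschitz with compact support in $\Om$. By \eqref{eq-Lip},
$g_f\ge|\partial_rf|$ a.e. Applying the last inequality on each ray, and integrating
over the rays, shows that $\int_\Om g_f^p\,d\mu\ge\la\int_\Om|f|^p\,d\mu$.
By density, $\la_1(\Om)\ge\la$.

Finally, let $\chi:\Sp\to\R$ be any $1$-Lipschitz function and define
\[
 u_\chi(x,y)=\varphi(|x|)e^{\chi(y)}.
\]
This function is Lipschitz with respect to $d$ and belongs to $\Np_0(\Om)$.
Almost everywhere in $\Om$,
\[
 |x|^\al|\partial_yu_\chi|\le|x|^\al e^{\chi(y)}\le p'|x|^\al e^{\chi(y)}
 =|\nabla_xu_\chi|,
\]
and so $g_{u_\chi}=|\varphi'(|x|)|e^{\chi(y)}$. Multiplying \eqref{eq-ODE} by $\varphi$
and integrating gives $\int_0^1|\varphi'|^pW\,dr=\la\int_0^1\varphi^pW\,dr$.
The quotient in \eqref{eq-Rayleigh} therefore equals $\la$ for every $u_\chi$.

We conclude that $\la_1(\Om)=\la$ and that all the functions $u_\chi$ are first
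eigenfunctions. Their span contains $\varphi(|x|)a(y)$ for every Lipschitz function
$a$ on $\Sp$, and is thus infinite-dimensional. \qed
\end{example}

\begin{remark}
For $p=2$ and $Q=3$, the space above is a piece of the classical Grushin cylinder,
with an $\ell^1$ norm and a measure comparable to the Lebesgue measure.
For $p>2$ and $Q=2$ we have $\al<1$, and the space is biLipschitz equivalent to a planar
set near each point of $\Om$, by Romney--Vellis~\cite{RV}.
We do not know whether Theorem~\ref{thm-normed} extends, for all $p$ and $n$, to
norms $H(x,\cdot\,)$ which depend continuously on $x$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} {\sc Allegretto, W. {\rm and} Huang, Y. X.},
A Picone's identity for the $p$-Laplacian and applications,
\emph{Nonlinear Anal.} {\bf32} (1998), 819--830.

\bibitem{Anane} {\sc Anane, A.},
Simplicit\'e et isolation de la premi\`ere valeur propre du $p$-laplacien avec poids,
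\emph{C. R. Acad. Sci. Paris S\'er. I Math.} {\bf305} (1987), 725--728.

\bibitem{BFK} {\sc Belloni, M., Ferone, V. {\rm and} Kawohl, B.},
Isoperimetric inequalities, Wulff shape and related questions for strongly nonlinear
elliptic operators, \emph{Z. Angew. Math. Phys.} {\bf54} (2003), 771--783.

\bibitem{BK} {\sc Belloni, M. {\rm and} Kawohl, B.},
A direct uniqueness proof for equations involving the $p$-Laplace operator,
\emph{Manuscripta Math.} {\bf109} (2002), 229--231.

\bibitem{BB} {\sc Bj\"orn, A. {\rm and} Bj\"orn, J.},
\emph{Nonlinear Potential Theory on Metric Spaces},
EMS Tracts in Mathematics {\bf17}, European Math. Soc., Z\"urich, 2011.

\bibitem{BBEZ} {\sc Bj\"orn, A., Bj\"orn, J., Eriksson-Bique, S. {\rm and} Zhou, X.},
Uniqueness and nonuniqueness of $p$-harmonic Green functions on weighted $\R^n$ and
metric spaces, {\tt arXiv:2505.19074}.

\bibitem{Bobkov} {\sc Bobkov, V.},
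Non-Ljusternik--Schnirelman eigenvalues of the pure $p$-Laplacian exist,
{\tt arXiv:2604.01138}.

\bibitem{BF} {\sc Brasco, L. {\rm and} Franzina, G.},
Convexity properties of Dirichlet integrals and Picone-type inequalities,
\emph{Kodai Math. J.} {\bf37} (2014), 769--799.

\bibitem{Che} {\sc Cheeger, J.},
Differentiability of Lipschitz functions on metric measure spaces,
\emph{Geom. Funct. Anal.} {\bf9} (1999), 428--517.

\bibitem{DMR} {\sc De Philippis, G., Marchese, A. {\rm and} Rindler, F.},
On a conjecture of Cheeger, in \emph{Measure Theory in Non-Smooth Spaces},
pp.\ 145--155, De Gruyter, Warsaw, 2017.

\bibitem{DL} {\sc DiPerna, R. J. {\rm and} Lions, P.-L.},
Ordinary differential equations, transport theory and Sobolev spaces,
\emph{Invent. Math.} {\bf98} (1989), 511--547.

\bibitem{Gigli} {\sc Gigli, N.},
On the differential structure of metric measure spaces and applications,
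\emph{Mem. Amer. Math. Soc.} {\bf236} (2015), no.\ 1113.

\bibitem{GT} {\sc Gilbarg, D. {\rm and} Trudinger, N. S.},
\emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed.,
Springer, Berlin, 1983.

\bibitem{GM} {\sc G\'orny, W. {\rm and} Maz\'on, J. M.},
On the $p$-Laplacian evolution equation in metric measure spaces,
\emph{J. Funct. Anal.} {\bf283} (2022), 109621.

\bibitem{HKST} {\sc Heinonen, J., Koskela, P., Shanmugalingam, N. {\rm and} Tyson, J. T.},
\emph{Sobolev Spaces on Metric Measure Spaces},
Cambridge Univ. Press, Cambridge, 2015.

\bibitem{Keith} {\sc Keith, S.},
Modulus and the Poincar\'e inequality on metric measure spaces,
\emph{Math. Z.} {\bf245} (2003), 255--292.

\bibitem{KZ} {\sc Keith, S. {\rm and} Zhong, X.},
The Poincar\'e inequality is an open ended condition,
\emph{Ann. of Math.} {\bf167} (2008), 575--599.

\bibitem{LMP} {\sc Latvala, V., Marola, N. {\rm and} Pere, M.},
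Harnack's inequality for a nonlinear eigenvalue problem on metric spaces,
\emph{J. Math. Anal. Appl.} {\bf321} (2006), 793--810.

\bibitem{Lindqvist} {\sc Lindqvist, P.},
On the equation $\dvg(|\nabla u|^{p-2}\nabla u)+\la|u|^{p-2}u=0$,
\emph{Proc. Amer. Math. Soc.} {\bf109} (1990), 157--164.

\bibitem{Lou} {\sc Lou, H.},
On singular sets of local solutions to $p$-Laplace equations,
\emph{Chin. Ann. Math. Ser. B} {\bf29} (2008), 521--530.

\bibitem{Mosconi} {\sc Mosconi, S.},
A non-smooth Brezis--Oswald uniqueness result,
\emph{Open Math.} {\bf21} (2023).

\bibitem{MRS} {\sc Mosconi, S., Riey, G. {\rm and} Squassina, M.},
Concave solutions to Finsler $p$-Laplace type equations,
\emph{Discrete Contin. Dyn. Syst.} {\bf44} (2024).

\bibitem{RV} {\sc Romney, M. {\rm and} Vellis, V.},
Bi-Lipschitz embedding of the generalized Grushin plane into Euclidean spaces,
\emph{Math. Res. Lett.} {\bf24} (2017), 1177--1203.

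\bibitem{Saks} {\sc Saks, S.},
\emph{Theory of the Integral}, 2nd ed., Dover, New York, 1964.

\bibitem{Whitney} {\sc Whitney, H.},
A function not constant on a connected set of critical points,
\emph{Duke Math. J.} {\bf1} (1935), 514--517.

\end{thebibliography}

\end{document}
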